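\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sm}{\mathtt{m}}
\newcommand{\sT}{\mathtt{T}}
\newcommand{\sR}{\mathtt{R}}
\newcommand{\us}{\mathbf{s}}
\newcommand{\uv}{\mathbf{v}}
\newcommand{\ub}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\title{A direct proof of the many-to-few formula\\ for non-local branching}
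\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the many-to-few formula of Harris, Horton, Kyprianou and Powell for a non-local branching Markov process sampled at $k$ different times. Once the sampled labels and the routes of the marks are fixed, the spine measure and the original law differ in only finitely many particles. The formula follows by multiplying their likelihood ratios and summing over routes. No auxiliary marked measure, multi-spine martingale or projection argument is needed. We also give a short proof, without spines, of the same authors' limit law for the split time of two particles in a critical process.
\end{abstract}

\section{Introduction}

\subsection{Main results}

The many-to-few formula turns the mean of a sum over $k$-tuples of particles into a single expectation for a process with $k$ marked lines of descent, called spines. Harris and Roberts \cite{HR} proved it for local branching. Harris, Horton, Kyprianou and Powell \cite[Lemma 6]{HHKP} extended it to non-local branching and $k$ sampling times.\footnote{Numbered references to \cite{HHKP}, and our comments on its displays, concern the arXiv text of November 2022. We have not compared these displays with the journal version.} Our purpose is to give a simpler proof of that extension. The statement needs some notation and appears as Theorem \ref{T:m2f}.

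\medskip

The proof in \cite{HHKP}, which follows the plan of \cite{HR}, has four parts. The original law $\PP$ is enlarged to a law $\PP^k$ with uniformly chosen spines. The spine measure $\QQ^k$ is identified with the tilt of $\PP^k$ by a martingale $W^k$. This martingale is projected onto the $\sigma$-algebra associated with the $k$ sampling times, by restarting the process at a family of random times. Finally the uniform spines are averaged out.

We keep one calculation from that proof, the likelihood ratio for the life of a single particle, which is in the tradition of Chauvin and Rouault \cite{CR}. We then compare $\QQ^k$ with $\PP$ directly, for one \emph{deterministic} choice of labels at a time. The skeleton is then a fixed finite set, and we may reveal its members in genealogical rather than chronological order. Unequal sampling times cause no difficulty, because the parts of the tree that would have to be projected away are never revealed. The martingale property is not used even implicitly: the proof also covers cases in which it fails (Remark \ref{R:explode}).

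The calculation makes two corrections to the display in \cite{HHKP}. It restores a factor that matters when one sampled particle is a strict ancestor of another, and an indicator that matters when the tilt of the motion can vanish. Remark \ref{R:compare} shows that both are necessary. Outside these two situations the formulae are identical.

\medskip

Computing the weight of a tree together with a fixed vertex is the method of Lyons, Pemantle and Peres \cite{LPP} for one spine in a Galton--Watson tree, and our proof is an adaptation of it. Direct comparisons for one spine in continuous time appear in \cite{BDMT,Bansaye,Medous}. Many-to-few formulae in discrete time, with different spine measures, are due to Foutel-Rodier and Schertzer \cite{FRS} and Foutel-Rodier \cite{FR}. For a recent multi-spine change of measure for multitype trees, see \cite{AHP}.

\medskip

The second main result of \cite{HHKP} is the limit law of the split time of two particles sampled at different times from a critical process conditioned to survive. It is proved there in seven steps, using the Kolmogorov and Yaglom limits of \cite{HHKW}, two spines, a further change of measure, ergodicity of the spine and a truncation. In Proposition \ref{P:split} we show that the two limits and a first moment bound suffice. The idea of cutting the population into a geometric number of exponential families is the one used by Athreya \cite{Athreya} for Galton--Watson processes sampled at one time; see \cite{Hong} for finitely many types. Scaling limits of the whole tree, which we do not use, are obtained under other hypotheses in \cite{FR,HP}.

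\subsection{Set-up and assumptions}

Let $E$ be a Lusin space and $(\xi,\mathbf P)$ a c\`adl\`ag Markov process on $E$, possibly absorbed at a cemetery state $\dagger$. Let $\beta\ge0$ be bounded and measurable, with $\beta(\dagger)=0$. Let $(\cP_y,y\in E)$ be a probability kernel giving the law of a finite list $\cZ=(x_1,\dots,x_N)$ of points of $E$, with expectation $\cE_y$.

Particles have labels in $\Omega=\{\emptyset\}\cup\bigcup_{n\ge1}\NN^n$. We write $w\preceq v$ if $w$ is a prefix of $v$, and $w\prec v$ if moreover $w\ne v$. Particle $w$ is born at time $\sigma_w$ and follows a copy $X_w$ of $\xi$. It branches at rate $\beta(X_w(t))$, at a time $\tau_w\le\infty$. It is then replaced by children $w1,\dots,wN_w$, whose list of positions $\cZ_w$ has law $\cP_{X_w(\tau_w^-)}$. The \emph{life} of $w$ consists of $\tau_w$, the path $X_w$ on $[\sigma_w,\tau_w)$, and $\cZ_w$.

The tree is built generation by generation, with fresh randomness for each particle. We write $\PP_x$ for its law, and for the corresponding expectation, when $\emptyset$ is born at $x$ at time $0$. The set of particles alive at time $t$ is
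\[
\cN_t=\{w:\sigma_w\le t<\tau_w,\ X_w(t)\ne\dagger\}.
\]

\subsection{Outline}

Section \ref{S:spines} defines $\QQ^k$ and computes the likelihood ratio of one particle. Section \ref{S:m2f} proves the many-to-few formula. Section \ref{S:critical}, which can be read independently, treats critical genealogies.

\section{Spines and likelihood ratios}\label{S:spines}

\subsection{The measure $\QQ^k$}

The spine measure has two ingredients. The first tilts the motion. Each particle $w$ comes with a non-negative c\`adl\`ag martingale $(\zeta_w(t),t\ge\sigma_w)$ of its own motion, which starts from $1$ and vanishes at $\dagger$. It may depend on the lives of the ancestors of $w$. In the notation of \cite{HHKP},
\[
\zeta_w(t)=\zeta(X_w,t)/\zeta(X_w,\sigma_w).
\]
The \emph{tilted motion} has density $\zeta_w(t)$ with respect to the original motion on $[\sigma_w,t]$.

The second ingredient is a measurable function $\varphi:E\to(0,\infty)$. An \emph{allocation} of a non-empty set of marks $\ub\subseteq\{1,\dots,k\}$ is a map $\alpha:\ub\to\NN$, which sends mark $i$ to child number $\alpha(i)$. Put
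\[
q(y,\cZ,\alpha)=\prod_{l\in\alpha(\ub)}\frac{\varphi(x_l)}{\varphi(y)}\quad\text{if }\max\alpha\le N,
\]
and $q(y,\cZ,\alpha)=0$ otherwise. For $|\ub|=j$, let $\sm_j(y)=\sum_\alpha\cE_y[q(y,\cZ,\alpha)]$.

\begin{ass}\label{A:rates}
For $j\le k$, the function $\sm_j$ is finite, and $\beta\sm_j$ is almost surely locally integrable along the tilted motion.
\end{ass}

This says that the clocks in the next definition make sense. Like the positivity of $\varphi$, it is implicit in \cite{HHKP}. There $\varphi$ is also a bounded eigenfunction of the mean semigroup, which we do not need until Section \ref{S:critical}.

\begin{defn}\label{D:Q}
Under $\QQ^k_x$ each particle $w$ carries a set of marks $\ub_w$, of size $D_w$. The tree is built generation by generation as follows.
\begin{enumerate}
\item The root starts at $x$ with marks $\{1,\dots,k\}$.
\item A marked particle, or \emph{spine}, follows the tilted motion.
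\item When at $y$, a spine $w$ branches with offspring in $\dd\cZ$ and allocation $\alpha$ of $\ub_w$ at rate $\beta(y)q(y,\cZ,\alpha)\cP_y(\dd\cZ)$. Its total branching rate is thus $\beta(y)\sm_{D_w}(y)$.
\item An unmarked particle behaves as under $\PP$.
\end{enumerate}
We write $\psi^i_t$ for the member of $\cN_t$ that carries mark $i$, if there is one.
\end{defn}

\begin{rem}
This is the measure of \cite[Definition 2]{HHKP}. There a spine with $j$ marks chooses in turn the number $n$ of marked children, the offspring, the numbers $k_1,\dots,k_N$ of marks they receive, and the allocation. Write $\Phi_n=\sum_{|\alpha(\ub)|=n}\prod_{l\in\alpha(\ub)}\varphi(x_l)$ and $c=\binom{j}{k_1,\dots,k_N}$. The four choices have weights
\[
\frac{\beta(y)\cE_y[\Phi_n]}{\varphi(y)^n},\qquad
\frac{\Phi_n\,\cP_y(\dd\cZ)}{\cE_y[\Phi_n]},\qquad
\frac{c\prod_{l\in\alpha(\ub)}\varphi(x_l)}{\Phi_n},\qquad \frac1c,
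\]
and their product is the rate in item 3.
\end{rem}

\subsection{The life of one spine}

Condition on the lives and allocations of the strict ancestors of $w$, and suppose that $w$ is born with $D_w\ge1$ marks. Let $Q$ be the conditional law of its life and allocation under $\QQ^k_x$. Let $P$ be the law of its life under $\PP_x$, given the same ancestral lives. Set
\[
L_w(t)=\zeta_w(t)\exp\Big(-\int_{\sigma_w}^t[\beta(\sm_{D_w}-1)](X_w(s))\,\dd s\Big).
\]

\begin{lemma}\label{L:one}
If $t\ge\sigma_w$ and $H\ge0$ is a measurable function of the path on $[\sigma_w,t]$, then
\[
Q[H;\ \tau_w>t]=P[H\,L_w(t);\ \tau_w>t].
\]
If $H\ge0$ is a measurable function of the life and $\alpha$ is an allocation of $\ub_w$, then
\[
Q[H;\ \tau_w<\infty,\ w\text{ uses }\alpha]
=P\big[H\,L_w(\tau_w^-)\,q(X_w(\tau_w^-),\cZ_w,\alpha);\ \tau_w<\infty\big].
\]
\end{lemma}

\begin{proof}
Run the motion without branching and condition on it. Under $Q$, survival beyond $t$, and branching in $(\dd t,\dd\cZ)$ with allocation $\alpha$, have respective probabilities
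\[
\e^{-\int_{\sigma_w}^t[\beta\sm_{D_w}](X_w(s))\dd s}
\quad\text{and}\quad
\e^{-\int_{\sigma_w}^t[\beta\sm_{D_w}](X_w(s))\dd s}\,\beta(y)\,q(y,\cZ,\alpha)\,\dd t\,\cP_y(\dd\cZ),
\]
where $y=X_w(t^-)$. Under $P$ the same expressions hold with $\sm_{D_w}$ and $q$ replaced by $1$. For fixed $t$ they involve the path only up to time $t$. By Tonelli's theorem, replacing the tilted motion by the original one therefore contributes the factor $\zeta_w(t)$. Inside the $\dd t$-integral this may be written $\zeta_w(t^-)$, since $\zeta_w$ has countably many jumps.
\end{proof}

\subsection{Spines at different times}

Fix $\us=(s_1,\dots,s_k)$ with $0\le s_k\le\dots\le s_1$, and let $\cN_\us=\cN_{s_1}\times\dots\times\cN_{s_k}$. The \emph{skeleton} of $\uv\in\Omega^k$ and its interior are the finite sets
\[
S=\{w:w\preceq v_i\text{ for some }i\},\qquad S^\circ=\{w:w\prec v_i\text{ for some }i\}.
\]
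Each $w\in S$ will be observed until a time $t_w$. We take $t_w=\tau_w^-$ for $w\in S^\circ$, and $t_w=\max\{s_i:v_i=w\}$ for a \emph{leaf} $w\in S\setminus S^\circ$. Write $\zeta(\uv)=\prod_{w\in S}\zeta_w(t_w)$.

A \emph{routing} $R$ consists of a tuple $\uv$ and allocations $\alpha_w:\ub_w\to\NN$, $w\in S^\circ$, which lead mark $i$ to $v_i$ for every $i$. Here $\ub_\emptyset=\{1,\dots,k\}$ and $\ub_{wl}=\alpha_w^{-1}(l)$. Routings are deterministic objects, and there are countably many. A routing determines the numbers $D_w=|\ub_w|$ and $M_w=|\alpha_w(\ub_w)|$, and the set of marked children
\[
S^+=\{wl:w\in S^\circ,\ l\in\alpha_w(\ub_w)\}.
\]
This set contains $S\setminus\{\emptyset\}$. It can be larger, because mark $i$ may leave the skeleton after passing $v_i$.

We say that $R$ \emph{fits} an unmarked tree if $\uv\in\cN_\us$ and $\max\alpha_w\le N_w$ for all $w\in S^\circ$. In that case the \emph{visible part} $V_R$ of the tree consists of
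\begin{itemize}\itemsep0pt
\item the life of each $w\in S^\circ$;
\item the path of each leaf $w$ up to time $t_w$;
\item the subtree of each child of a member of $S^\circ$ to which $R$ gives no mark.
\end{itemize}

In a marked tree, let $\sR$ be the routing actually taken to $(\psi^1_{s_1},\dots,\psi^k_{s_k})$. Let $\cG_\us$ be the $\sigma$-algebra generated by $(\sR,V_\sR)$, where this pair takes a dummy value if some $\psi^i_{s_i}$ does not exist.

\section{The many-to-few formula}\label{S:m2f}

\subsection{Statement and proof}

\begin{thm}[Many-to-few at different times]\label{T:m2f}
Let $Y(\uv)$, $\uv\in\Omega^k$, be non-negative measurable functions of the unmarked tree such that
\[
Y=\sum_{\uv\in\cN_\us}Y(\uv)\one_{\{\psi^i_{s_i}=v_i,\ 1\le i\le k\}}
\]
is $\cG_\us$-measurable. Under Assumption \ref{A:rates}, for every $x\in E$,
\begin{align}
\PP_x\bigg[\sum_{\uv\in\cN_\us}Y(\uv)\one_{\{\zeta(\uv)>0\}}\bigg]
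=\QQ^k_x\bigg[&Y\prod_{w\in S}\frac{1}{\zeta_w(t_w)}\,\e^{\int_{\sigma_w}^{t_w}[\beta(\sm_{D_w}-1)](X_w(s))\dd s}\notag\\
&\times\frac{\prod_{w\in S^\circ}\varphi(X_w(\tau_w^-))^{M_w}}{\prod_{w\in S^+}\varphi(X_w(\sigma_w))}
\prod_{w\in S^\circ}N_w^{-D_w}\prod_{i=1}^k\prod_{w\prec\psi^i_{s_i}}N_w\bigg].\label{E:m2f}
\end{align}
On the right, all quantities refer to $\sR$, and the integrand is zero when $Y=0$.
\end{thm}

In \cite{HHKP}, $Y$ is required to be a function of the position, label and marks of the carrier of each mark $i$ up to time $s_i$, and of the unmarked subtrees attached to the skeleton up to time $s_1$. All of this can be read from $(\sR,V_\sR)$ when the $\psi^i_{s_i}$ exist, and $Y=0$ otherwise. So every $Y$ allowed there is allowed here.

\begin{proof}
For a routing $R$ that fits, let $d_w=|\{i:w\prec v_i\}|$ and
\[
\rho_R=\prod_{w\in S}L_w(t_w)\prod_{w\in S^\circ}q(X_w(\tau_w^-),\cZ_w,\alpha_w),
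\qquad
\pi_R=\prod_{w\in S^\circ}N_w^{-(D_w-d_w)}.
\]
Both are functions of $V_R$, and the right-hand side of \eqref{E:m2f} is $\QQ^k_x[Y\pi_\sR/\rho_\sR]$.

\medskip

Fix $R$ and reveal $V_R$ in $|S|+1$ stages: first the members of $S$ one by one, parents before children, and then all the unmarked subtrees together. Discard an outcome as soon as $R$ is seen not to fit or, under $\QQ^k_x$, an allocation differs from that of $R$. By Lemma \ref{L:one}, on the retained outcomes, the conditional law of stage $w$ under $\QQ^k_x$ is that under $\PP_x$ multiplied by the factors of $\rho_R$ indexed by $w$. The last stage has the same conditional law under both measures. Densities of successive conditional laws multiply, so for measurable $H\ge0$,
\begin{equation}\label{E:key}
\QQ^k_x[H(V_R);\ \sR=R]=\PP_x[H(V_R)\,\rho_R;\ R\text{ fits}].
\end{equation}
In particular $\rho_R>0$ holds $\QQ^k_x$-almost surely on $\{\sR=R\}$.

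\medskip

By hypothesis, $Y=G_R(V_R)$ on $\{\sR=R\}$ for some measurable $G_R\ge0$. Any tree that $R$ fits can be marked so that $\sR=R$, and $Y(\uv)$ does not depend on the marks. Hence $Y(\uv)=G_R(V_R)$ whenever $R$ fits. On that event, Assumption \ref{A:rates} shows that $\rho_R>0$ is $\PP_x$-almost surely equivalent to $\zeta(\uv)>0$. Taking $H=G_R\,\pi_R\,\rho_R^{-1}\one_{\{\rho_R>0\}}$ in \eqref{E:key} gives
\begin{equation}\label{E:oneR}
\QQ^k_x[Y\pi_\sR/\rho_\sR;\ \sR=R]=\PP_x\big[Y(\uv)\one_{\{\zeta(\uv)>0\}}\,\pi_R;\ R\text{ fits}\big].
\end{equation}

Finally, fix a tree and $\uv\in\cN_\us$, and build a fitting routing to $\uv$ from the root. At $w\in S^\circ$, the moves of $d_w$ marks are forced, and each of the other $D_w-d_w$ marks has $N_w$ choices. Thus $\pi_R$ is the probability of obtaining $R$ by uniform choices, and these $\pi_R$ add up to $1$. Summing \eqref{E:oneR} over all routings proves \eqref{E:m2f}.
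\end{proof}

\subsection{Separated skeletons and two remarks}

If no $v_i$ is a strict ancestor of another, every move of every mark is forced. There is then one routing to $\uv$, the two products of the $N_w$ cancel, and $S^+=S\setminus\{\emptyset\}$. This is always so when $s_1=\dots=s_k=t$. In that case $V_R$ also determines the whole tree up to time $t$, so $Y(\uv)$ can be any non-negative measurable function of it. This gives \cite[Corollary 7]{HHKP}. If in addition the branching is local, the factors $\varphi$ cancel and $\sm_j(y)=\cE_y[N^j]$, which gives \cite[Lemma 1]{HR}.

\begin{rem}\label{R:compare}
Formula \eqref{E:m2f} differs from the display in \cite[Lemma 6]{HHKP} in two places.

(a) The product over $S^+$ is taken there over $S\setminus\{\emptyset\}$, although $M_w$ counts all marked children. To see that the extra factors are needed, take a Yule process with $\zeta_w\equiv1$, $\varphi\equiv c$, $k=2$, $\us=(1,0)$ and $Y(\uv)\equiv1$. Neither $\QQ^2_x$ nor the weight in \eqref{E:m2f} depends on $c$. Replacing $S^+$ by $S\setminus\{\emptyset\}$ multiplies the weight by $c$ whenever the two marks separate by time $1$. This event has positive probability, so the resulting identity fails for $c\neq1$.

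(b) The indicator on the left is absent there, though present in \cite{HR}. It equals $1$ if $\zeta_w$ vanishes only at $\dagger$. In general it cannot be dropped, since $Y(\uv)=\one_{\{\zeta(\uv)=0\}}$ makes the right-hand side zero.
\end{rem}

\begin{rem}\label{R:explode}
The proof does not require the spines to be non-explosive. For an example outside the hypotheses of \cite{HHKP}, take $E=\NN$, no motion, $\beta\equiv1$, $\zeta_w\equiv1$ and $\varphi(n)=(n!)^2$, and let a particle at $n$ have two children at $n+1$. Under $\QQ^1_x$ the spine leaves $n$ at rate $2(n+1)^2$, so it explodes in finite time. The mean of the process $W^1_t$ of \cite{HHKP} is $\sum_R\PP_x[\rho_R;R\text{ fits}]$. By \eqref{E:key} this equals $\QQ^1_x(\psi^1_t\text{ exists})$, which tends to $0$. So $W^1$ is not a martingale, yet Theorem \ref{T:m2f} holds.
\end{rem}

\section{Genealogies in the critical case}\label{S:critical}

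For a time $t$, write $N_t=|\cN_t|$, $X_t[g]=\sum_{w\in\cN_t}g(X_w(t))$ and $\sT_t[g](x)=\PP_x[X_t[g]]$. Put $\mathbb V[g](y)=\cE_y[\sum_{i\ne j}g(x_i)g(x_j)]$. The hypotheses of \cite[Section 4]{HHKP} are as follows.

\begin{ass}\label{A:crit}
The function $\varphi$ is bounded, $\tilde\varphi$ is a finite measure on $E$, and both are invariant under $(\sT_t)$. Moreover:
\begin{enumerate}\itemsep0pt
\item $\Delta_t=\sup_{x\in E,\,0\le g\le1}|\varphi(x)^{-1}\sT_t[g](x)-\langle g,\tilde\varphi\rangle|$ is bounded and tends to $0$;
\item the number of offspring is bounded;
\item for some $c>0$, $\langle\beta\mathbb V[g],\tilde\varphi\rangle\ge c\langle g,\tilde\varphi\rangle^2$ for all bounded measurable $g\ge0$;
\item the process dies out almost surely from every starting point.
\end{enumerate}
\end{ass}

The \emph{split time} of two particles is the death time of their most recent common ancestor. The next statement is \cite[Proposition 8]{HHKP}.

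\begin{prop}\label{P:split}
Let Assumption \ref{A:crit} hold, and fix $x\in E$ and $0<a<1$. Under $\PP_x(\,\cdot\mid N_t>0)$, sample one particle uniformly from $\cN_{at}$ and one independently from $\cN_t$, and let $T_t$ be their split time. As $t\to\infty$, $T_t/t$ converges in law to the distribution on $[0,a]$ with density
\[
f_a(u)=\frac{2a}{1-a}\,\frac{2(a-u)\log(1-\frac ua)-(2-u-\frac ua)\log(1-u)}{u^3}.
\]
\end{prop}

Like \cite{HHKP}, we quote the Kolmogorov and Yaglom limits \cite[Theorems 1.2 and 1.3]{HHKW} in this setting.\footnote{The preprint of \cite{HHKW} asks for exponential decay of $\Delta_t$. Our argument uses only \eqref{E:KY}, the invariance and boundedness of $\varphi$, and item 1 of Assumption \ref{A:crit}, with no rate.} With $\Sigma=\langle\beta\mathbb V[\varphi],\tilde\varphi\rangle$, they state that for $x\in E$ and bounded measurable $g\ge0$,
\begin{equation}\label{E:KY}
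t\,\PP_x(N_t>0)\to\frac{2\varphi(x)}{\Sigma},\qquad
\PP_x\big[\e^{-X_t[g]/t}\,\big|\,N_t>0\big]\to\frac1{1+\Sigma\langle g,\tilde\varphi\rangle/2}.
\end{equation}
Item 1 gives $\langle\varphi,\tilde\varphi\rangle=1$ and
\begin{equation}\label{E:mean}
\sup_{t,y}\PP_y[N_t]<\infty.
\end{equation}
Replacing $(\varphi,\tilde\varphi)$ by $(c\varphi,\tilde\varphi/c)$ multiplies $\Sigma$ by $c$, so we may take $\Sigma=2$. Put $\kappa=\langle1,\tilde\varphi\rangle$ and $U_r(\theta)=\theta/(1+r\theta)$.

\begin{lemma}\label{L:Y}
Let $r>0$, and let $F_t:E\to[0,1]$ be measurable with $t(1-F_t)\to g$ pointwise and boundedly. Then for every $x\in E$,
\[
t\,\PP_x\Big[1-\prod_{w\in\cN_{rt}}F_t(X_w(rt))\Big]\to\varphi(x)\,U_r(\langle g,\tilde\varphi\rangle).
\]
\end{lemma}

\begin{proof}
For $F_t=\e^{-g/t}$ this is \eqref{E:KY}, applied at time $rt$ to the function $rg$. In general, $\varepsilon_t=t|F_t-\e^{-g/t}|$ tends to $0$ pointwise and boundedly. Replacing $F_t$ by $\e^{-g/t}$ changes the left-hand side by at most
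\[
\sT_{rt}[\varepsilon_t](x)\le\varphi(x)\big(\langle\varepsilon_t,\tilde\varphi\rangle+\|\varepsilon_t\|_\infty\Delta_{rt}\big)\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:split}]
Fix $0<u<a$, and put $b=a-u$, $h=1-a$ and $Z_r=N_{rt}/(\kappa t)$. Let $\Lambda$ be a compound Poisson process with rate $1/h$ and exponential jumps of mean $h$. Its Laplace exponent is $U_h$. Let $(A_i,B_i)$, $i\ge1$, be independent pairs, where $A_i$ is exponential with mean $b$ and, given $A_i=s$, the variable $B_i$ has the law of $\Lambda(s)$. Let $K$ be independent of them, with $P(K=n)=(b/u)(u/a)^n$ for $n\ge1$.

\medskip

{\bf Step 1: one family.} Lemma \ref{L:Y} gives $t\,\PP_y[1-\e^{-\mu Z_h}]\to\varphi(y)U_h(\mu)$ for $\mu\ge0$, and the convergence is bounded by \eqref{E:mean}. We may therefore apply the lemma again, with $r=b$ and $F_t(y)=\e^{-\theta/(\kappa t)}\PP_y[\e^{-\mu Z_h}]$ for $\theta\ge0$. By the branching property,
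\[
t\,\PP_y[1-\e^{-\theta Z_b-\mu Z_{b+h}}]\to\varphi(y)\,U_b(\theta+U_h(\mu)).
\]
Divide by $t\,\PP_y(Z_b>0)\to\varphi(y)/b$. The Laplace transform of $(Z_b,Z_{b+h})$ given $Z_b>0$ then tends to $(1+b\theta+bU_h(\mu))^{-1}$, which is that of $(A_1,B_1)$.

\medskip

{\bf Step 2: all families.} For $w\in\cN_{ut}$, let $A^w$ and $B^w$ be the numbers of its descendants, itself included, alive at times $at$ and $t$, divided by $\kappa t$. We claim that under $\PP_x(\,\cdot\mid N_{at}>0)$,
\begin{equation}\label{E:triple}
\sum_{w\in\cN_{ut}}(A^w,B^w,A^wB^w)\ \Rightarrow\ (A,B,C):=\sum_{i=1}^K(A_i,B_i,A_iB_i).
\end{equation}
For $\theta,\mu,\eta\ge0$, put $J(p,p')=\e^{-\theta p-\mu p'-\eta pp'}$ and $\gamma=E[J(A_1,B_1)]$, and take $F_t(y)=\PP_y[J(Z_b,Z_{b+h})]$. By Step 1, $t(1-F_t)\to\varphi\,(1-\gamma)/b$. The convergence is bounded, by \eqref{E:mean} and the inequality $1-J(p,p')\le\theta p+\mu p'+\sqrt\eta\,(p+p')$.

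Apply Lemma \ref{L:Y} with $r=u$, and divide by $t\,\PP_x(N_{at}>0)\to\varphi(x)/a$. The conditional Laplace transform of the left-hand side of \eqref{E:triple} tends to
\[
1-a\,U_u\Big(\frac{1-\gamma}{b}\Big)=\frac{b\gamma}{a-u\gamma}=E[\gamma^K],
\]
which proves the claim.

\medskip

{\bf Step 3: sampling.} Taking $\mu=\eta=0$ shows that $A$ is exponential with mean $a$. Hence
\[
P(B>0)=1-E[\e^{-A/h}]=a=\lim_{t\to\infty}\PP_x(N_t>0\mid N_{at}>0).
\]
So the mass of the open set where the first two coordinates are positive converges in \eqref{E:triple}. By the portmanteau theorem, the laws conditioned on that set converge too.

The event $T_t>ut$ says that the two particles have the same ancestor in $\cN_{ut}$. Given the tree, its probability is $\sum_wA^wB^w/(\sum_wA^w\sum_wB^w)$. This is at most $1$, and is a continuous function of the triple on that open set. Therefore
\begin{equation}\label{E:tail}
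\PP_x(T_t>ut\mid N_t>0)\to\frac1a\,E\Big[\sum_{i=1}^K\frac{A_i}{A}\,\frac{B_i}{B};\ B>0\Big].
\end{equation}

Given $K$ and the $A_i$, the $B_i$ are distributed as the increments of $\Lambda$ over consecutive intervals of lengths $A_i$. The jumps in $[0,A]$ are placed uniformly, independently of their sizes. So $(B_i/B)\one_{\{B>0\}}$ has conditional mean $(A_i/A)(1-\e^{-A/h})$.

Given $K$, the vector $(A_i/A)_{i\le K}$ is uniform on the simplex and independent of $A$. The sum of its squares has mean $2/(K+1)$, and $E[\e^{-A/h}\mid K]=z^K$ with $z=(1-a)/(1-u)$. The limit in \eqref{E:tail} is therefore
\[
\frac1a\,E\Big[\frac{2(1-z^K)}{K+1}\Big]
=\frac{2(a-u)}{(1-a)u^2}\Big((a-u)\log\big(1-\tfrac ua\big)-(1-u)\log(1-u)\Big).
\]
Here we used $\sum_{n\ge0}p^n/(n+1)=-p^{-1}\log(1-p)$ and $1-zu/a=(1-u/a)/(1-u)$. This function of $u$ tends to $1$ as $u\downarrow0$ and to $0$ as $u\uparrow a$, and its derivative is $-f_a(u)$.
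\end{proof}

\begin{rem}
Step 3 also shows that, given $N_t>0$, the pair $(N_{at},N_t)/(\kappa t)$ converges in law to $(A,B)$ conditioned on $B>0$. Weighting this law by $B$ gives the Laplace transform $(1+h\mu)^{-2}(1+a\theta+aU_h(\mu))^{-2}$. This recovers the limit under $\PP_x(\,\cdot\mid N_t>0)$ in \cite[Proposition 9]{HHKP}.
\end{rem}

\end{document}
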